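# A short proof of the even moment theorem via a Catalan inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azmoodeh, Malicet, Mijoule and Poly proved that any even moment of order at least four can replace the fourth moment in the Nualart–Peccati criterion. We give a short, self-contained proof in their general setting of Markov diffusion generators, including their total variation bound. We apply an elementary spectral inequality to $(X+iY)^k$, where $Y$ is an independent copy of $X$. The binomial theorem then shows that the rescaled even moments of $X$ satisfy the Catalan recurrence with "$\ge$" in place of "$=$". Gaussian moments give equality, and the theorem follows.

## 1. Introduction

### The theorem

We work in the setting of [3]. Let $(E,\mu)$ be a probability space and $L$ a densely defined symmetric operator on $L^2(\mu)$. Put $\mathcal H_r=\ker(L+r\,\mathrm{Id})$ and $\Gamma(X)=\frac12L(X^2)-XLX$. Assume the following.

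* **(a)** For every eigenfunction $X$ and every $\phi\in C_b^2(\mathbb R)$, the function $\phi(X)$ is in the domain of $L$, and $L\phi(X)=\phi'(X)LX+\phi''(X)\Gamma(X)$.
* **(b)** $L^2(\mu)$ is the Hilbert direct sum of $\mathcal H_0,\mathcal H_1,\mathcal H_2,\dots$
* **(c)** If $u\in\mathcal H_r$ and $v\in\mathcal H_s$, then $uv\in\mathcal H_0\oplus\dots\oplus\mathcal H_{r+s}$.

The basic example is the Ornstein–Uhlenbeck generator, for which $\mathcal H_p$ is the space of multiple Wiener–Itô integrals of order $p$ [7, Chapter 2].

Throughout, $N$ is a standard Gaussian variable, $(-1)!!=1$, and $d_{TV}(X,N)=\sup_S|\mathbb P(X\in S)-\mathbb P(N\in S)|$, the supremum being over Borel sets. We write
$$
m_{2k}=\mathbb E X^{2k},\qquad \delta_k=\frac{m_{2k}}{(2k-1)!!}-1,\qquad J_n=\int_0^1\Big(\frac{1+t^2}{2}\Big)^n dt .
$$

**Theorem 1** (Azmoodeh–Malicet–Mijoule–Poly [3, Theorems 4.1 and 4.2]). *Fix integers $p\ge1$ and $k\ge2$.*

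1. *Let $X_n\in\mathcal H_p$ with $\mathbb EX_n^2\to1$. Then $X_n\to N$ in law if and only if $\mathbb EX_n^{2k}\to(2k-1)!!$.*
2. *Let $X\in\mathcal H_p$ with $\mathbb EX^2=1$. Then $\delta_k\ge0$ and*
$$
d_{TV}(X,N)\le C_k\sqrt{\delta_k},\qquad C_k=\frac{4}{\sqrt{2k(k-1)J_{k-2}}}.
$$

### Previous work

For $k=2$ on Wiener space, part 1 is due to Nualart and Peccati [9] and part 2 to Nourdin and Peccati [6, 7]. Ledoux [4] introduced the spectral approach, and Azmoodeh, Campese and Poly [1] turned it into a very short proof for $k=2$.

For general $k$, the only proof I know is that of [3]. It introduces the polynomials
$$
W_j(x)=(2j-1)\Big(x\int_0^xH_j(t)H_{j-2}(t)\,dt-H_j(x)H_{j-2}(x)\Big),
$$
where $H_j$ are the Hermite polynomials, and shows that $\mathbb EW_j(X)\ge0$. The hard step [3, Proposition 4.1 and Appendix] is to show that
$$
x^{2k}-k(2k-1)!!\,x^2+(k-1)(2k-1)!!
$$
is a positive combination of $W_2,\dots,W_k$. That step solves an integral equation, derives a triangular system from the triple product formula for Hermite polynomials, and inverts the system using Gamma and Beta function identities.

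### What is new

We replace the polynomials $W_j$ and the whole expansion argument by one binomial computation. It proves the following inequality.

**Theorem 2.** *Let $X\in\mathcal H_p$ with $p\ge1$, and put*
$$
b_j=b_j(X)=\frac{\mathbb EX^{2j}}{(2j-1)\,j!}\qquad(j\ge0),
$$
*so that $b_0=-1$. Then for every $k\ge2$,*
$$
b_k\ \ge\ \frac12\sum_{j=1}^{k-1}b_jb_{k-j}.\tag{1}
$$

In terms of $c_j=2^{j-1}b_j$, this says $c_k\ge\sum_{j=1}^{k-1}c_jc_{k-j}$. For $X=N$, the numbers $c_1,c_2,\dots$ are the Catalan numbers $1,1,2,5,14,\dots$, and equality holds. The first three cases are
$$
m_4\ge3m_2^2,\qquad m_6\ge5m_2m_4,\qquad m_8\ge\tfrac{28}{5}m_2m_6+\tfrac73m_4^2 .
$$
The first is classical, and the second follows from it and [3, Proposition 3.1]. To my knowledge, (1) is new for $k\ge4$, as is the resulting proof of Theorem 1.

The new argument is Section 3. Sections 2 and 4 contain standard facts, including the fourth moment bound, which we prove so that no result of [1] or [3] is assumed. Section 5 is an optional complement showing that $C_k$ can be replaced by $C_k/2$.

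The idea of turning (c) into the positivity of a quadratic form comes from [1, 3]. It was combined with tensorization in [5] to prove a different moment inequality. An independent copy also appears, used differently, in the proof of the fourth moment theorem in [8]. The new ingredient here is the test function $(x+iy)^k$.

## 2. Integration by parts

Let $\mathcal A$ be the space of finite sums of eigenfunctions. It is dense in $L^2$ and stable under $L$. By (a), it contains $1$ and $L1=0$. By (c), it is an algebra, so its elements have moments of all orders.

Fix $X\in\mathcal H_p$ with $p\ge1$, and set
$$
A=A_X=-L/p,\qquad G=G_X=\Gamma(X)/p\in\mathcal A .
$$
For $V\in\mathcal A$ and $\phi\in C_b^2$, symmetry and (a) give
$$
\mathbb E[\phi(X)\,AV]=\mathbb E\big[(X\phi'(X)-G\phi''(X))\,V\big].
$$
This extends to every $\phi\in C^2$ such that $\phi''$ has polynomial growth. Indeed, apply it to $\phi(x)\chi(x/n)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and use dominated convergence.

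Taking $V=1$, we get
$$
\mathbb E[Xf(X)]=\mathbb E[Gf'(X)]\tag{2}
$$
for every $f\in C^1$ such that $f'$ has polynomial growth. Taking $\phi$ to be a polynomial $P$ and letting $V$ vary, we get
$$
AP(X)=XP'(X)-GP''(X).\tag{3}
$$
Both identities extend to complex-valued functions by linearity. Combining (3) with (2) for $f=\overline PP'$ gives
$$
\mathbb E\big[\overline{P(X)}\,AP(X)\big]=\mathbb E\big[G\,|P'(X)|^2\big].\tag{4}
$$

## 3. The Catalan inequality

### Proof of Theorem 2

Let $Y\in\mathcal H'_q$, $q\ge1$, be an eigenfunction for a second structure satisfying (a)–(c). We regard $X$ and $Y$ as independent variables on the product space, with $A_X$ acting on the first coordinate and $A_Y$ on the second. For Theorem 2, $Y$ will simply be a copy of $X$. Only Section 5 uses another choice.

Put $Z=X+iY$ and $R=|Z|^2=X^2+Y^2$, and define
$$
D_k=\mathbb E\big[\,\overline{Z^k}\,(k-A_X-A_Y)Z^k\big].
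$$

**Sign of $D_k$.** By (c), each monomial $X^jY^l$ with $j+l=k$ is a finite sum of products $uv$, where $u\in\mathcal H_r$, $v\in\mathcal H'_s$, $r\le jp$ and $s\le lq$. The operator $A_X+A_Y$ multiplies such a product by $r/p+s/q\le k$. Products with different $(r,s)$ are orthogonal. Hence $D_k\ge0$.

**Value of $D_k$.** Both partial derivatives of $(x+iy)^k$ have squared modulus $k^2(x^2+y^2)^{k-1}$. Applying (4) in each coordinate, with the other held fixed, gives
$$
D_k/k=\mathbb ER^k-k\,\mathbb E[G_XR^{k-1}]-k\,\mathbb E[G_YR^{k-1}].
$$
By definition $\mathbb EX^{2j}=(2j-1)\,j!\,b_j(X)$, and (2) gives $\mathbb E[G_XX^{2j-2}]=j!\,b_j(X)$ for $j\ge1$. The same holds for $Y$. The binomial theorem and independence therefore give
$$
\begin{aligned}
\mathbb ER^k&=k!\sum_{j+l=k}(2j-1)(2l-1)\,b_j(X)b_l(Y),\\
k\,\mathbb E[G_XR^{k-1}]&=k!\sum_{j+l=k}j\,(2l-1)\,b_j(X)b_l(Y),\\
k\,\mathbb E[G_YR^{k-1}]&=k!\sum_{j+l=k}(2j-1)\,l\;b_j(X)b_l(Y),
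\end{aligned}
$$
where $j,l\ge0$. Since
$$
(2j-1)(2l-1)-j(2l-1)-(2j-1)l=1-j-l=1-k,
$$
we obtain
$$
0\le D_k=-k(k-1)\,k!\sum_{j+l=k}b_j(X)b_l(Y).\tag{5}
$$
Now take $Y$ to be a copy of $X$. Then $\sum_{j=0}^kb_jb_{k-j}\le0$, which is (1) because $b_0=-1$. ∎

The reason for choosing $(x+iy)^k$ is that it is harmonic and homogeneous. It is therefore an Ornstein–Uhlenbeck eigenfunction of order $k$, so the inequality $D_k\ge0$ loses nothing in the Gaussian case.

### Every even moment controls the fourth

**Corollary 3.** *If $X\in\mathcal H_p$, $p\ge1$, and $\mathbb EX^2=1$, then for every $k\ge2$,*
$$
\delta_k\ \ge\ \frac{k(k-1)}{2(2k-3)}\,\delta_2\ \ge\ \frac k4\,\delta_2\ \ge\ 0 .
$$

*Proof.* We solve the recurrence in the usual way, with formal power series. Put $B=\sum_{j\ge1}b_jt^j$ and $U=B-\frac12B^2$. By (1), all coefficients of $U$ are nonnegative. Since $b_1=1$ and $b_2=m_4/6$,
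$$
U=t+\tfrac12\delta_2\,t^2+\cdots,
$$
and in particular $\delta_2\ge0$. From $(1-B)^2=1-2U$ we get
$$
B=1-\sqrt{1-2U}=\sum_{n\ge1}\frac{(2n-3)!!}{n!}\,U^n .
$$
Compare the coefficients of $t^k$, keeping only the terms $n=k$ and $n=k-1$ on the right:
$$
\frac{(2k-3)!!}{k!}\,(1+\delta_k)=b_k\ \ge\ \frac{(2k-3)!!}{k!}+\frac{(2k-5)!!}{(k-1)!}\,(k-1)\,\frac{\delta_2}{2}.
$$
This rearranges to the first inequality. The second holds because $2(k-1)\ge2k-3$. ∎

Corollary 3 reduces the even moment theorem to the fourth moment theorem.

## 4. Proof of Theorem 1

For completeness we include the known proof of the fourth moment bound. It combines the variance estimate of [1] with Stein's method as in [6].

**Lemma 4.** *If $X\in\mathcal H_p$, $p\ge1$, and $\mathbb EX^2=1$, then $d_{TV}(X,N)\le\sqrt{\delta_2}$.*

*Proof.* Let $W=X^2-1$. By (3), $(2-A)W=2(G-1)$. By (2), $\mathbb EG=1$ and $\mathbb E[GX^2]=m_4/3$. Thus
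$$
\mathbb E[W\,(2-A)W]=2\,\mathbb E[(X^2-1)(G-1)]=2\delta_2.\tag{6}
$$
By (c), $W$ is a finite orthogonal sum of eigenfunctions of $2-A$ with eigenvalues $\lambda\in[0,2]$. Since $\lambda^2\le2\lambda$ on this interval,
$$
4\,\mathbb E[(G-1)^2]=\mathbb E\big[((2-A)W)^2\big]\le2\,\mathbb E[W\,(2-A)W]=4\delta_2 .
$$

Let $h:\mathbb R\to[0,1]$ be continuous, let $h_0=\mathbb Eh(N)$, and let $\gamma$ be the density of $N$. The function
$$
f(x)=\frac1{\gamma(x)}\int_{-\infty}^x(h(t)-h_0)\,\gamma(t)\,dt
$$
is $C^1$ and solves $f'-xf=h-h_0$. Let $T_x=(x,\infty)$ for $x\ge0$ and $T_x=(-\infty,x)$ for $x<0$. The number $\theta=|x|\,\mathbb P(N\in T_x)/\gamma(x)$ lies in $[0,1]$, because $\int_{T_x}|t|\gamma(t)\,dt=\gamma(x)$. Using $\int_{\mathbb R}(h-h_0)\gamma=0$ when $x\ge0$, we can write the differential equation as
$$
f'(x)=h(x)-\Big((1-\theta)\,h_0+\theta\,\mathbb E[h(N)\mid N\in T_x]\Big).
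$$
This is a difference of two numbers in $[0,1]$, so $|f'|\le1$. By (2),
$$
|\mathbb Eh(X)-h_0|=\big|\mathbb E[(1-G)f'(X)]\big|\le\mathbb E|G-1|\le\sqrt{\delta_2}.
$$
By regularity of Borel measures, the supremum of the left side over all such $h$ is $d_{TV}(X,N)$. ∎

**Proof of part 2.** Corollary 3 and Lemma 4 give $\delta_k\ge0$ and
$$
d_{TV}(X,N)\le\frac{2}{\sqrt k}\,\sqrt{\delta_k}.\tag{7}
$$
Moreover $J_{k-2}\le\int_0^1\big(\frac{1+t}2\big)^{k-2}dt<\frac2{k-1}$, so $2/\sqrt k<C_k$. ∎

**Proof of part 1.** Suppose that $\mathbb EX_n^{2k}\to(2k-1)!!$. Since $\|X_n\|_2\to1$, applying (7) to $X_n/\|X_n\|_2$ shows that $X_n\to N$ in law.

Conversely, $\mathcal H_p$ is a closed subspace of $L^2$ contained in $L^{2k+2}$. By the closed graph theorem, this inclusion is bounded. Hence $(X_n^{2k})$ is uniformly integrable, and convergence in law to $N$ implies $\mathbb EX_n^{2k}\to\mathbb EN^{2k}=(2k-1)!!$. ∎

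**Remark.** A normalized multiple Wiener–Itô integral of order $p\ge2$ is known to satisfy $\mathbb EX^4>3$ [7, Section 5.2]. Corollary 3 then gives the strict inequality $\mathbb EX^{2k}>(2k-1)!!$ for all $k\ge2$, as stated in the abstract of [3].

## 5. Complement: a sharper constant

This section is not needed for Theorem 1. The gain over $C_k$ in (7) comes from the bound $|f'|\le1$ in Lemma 4, where [3] uses the customary constant $2$. The comparison between $\delta_k$ and $\delta_2$ that follows from the expansion in [3] is better than Corollary 3 by a bounded factor. We recover that comparison exactly by taking $Y$ Gaussian in (5).

**Proposition 5.** *Under the assumptions of Corollary 3, $\delta_k\ge\binom k2J_{k-2}\,\delta_2$. Consequently $d_{TV}(X,N)\le\frac12C_k\sqrt{\delta_k}$.*

*Proof.* Take $Y=N$ in the one-dimensional Ornstein–Uhlenbeck structure. The Hermite polynomials are defined by $e^{sx-s^2/2}=\sum_l H_l(x)s^l/l!$. The variables $H_l(N)$ are orthogonal, with $\mathbb E[H_l(N)^2]=l!$ and $A_NH_l(N)=lH_l(N)$. The factorization $e^{s(x+iy)}=e^{sx-s^2/2}e^{isy+s^2/2}$ gives
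$$
Z^n=\sum_{j=0}^n\binom nj\,i^{\,n-j}H_j(X)H_{n-j}(N),
$$
and therefore
$$
D_n=\sum_{j=0}^n\binom nj^2(n-j)!\;\mathbb E\big[H_j(X)\,(j-A_X)H_j(X)\big].
$$
Every term is nonnegative by (c). For $n\ge2$, (6) shows that the term $j=2$ equals $n(n-1)\,n!\,\delta_2/2$. So by (5),
$$
d_n:=-\sum_{j+l=n}b_j(X)b_l(N)\ \ge\ \frac{\delta_2}2\qquad(n\ge2).
$$

We have $\sum_{l\ge0}b_l(N)t^l=-\sqrt{1-2t}$, and $b_j(X)=b_j(N)$ for $j=0,1$. Hence the definition of $d_n$ is equivalent to
$$
\sum_{j\ge2}\big(b_j(X)-b_j(N)\big)t^j=(1-2t)^{-1/2}\sum_{n\ge2}d_nt^n .
$$
Comparing the coefficients of $t^k$ gives
$$
\frac{(2k-3)!!}{k!}\,\delta_k\ \ge\ \frac{\delta_2}2\sum_{j=0}^{k-2}\frac{(2j-1)!!}{j!}=\frac{\delta_2}2\cdot\frac{(2k-3)!!}{(k-2)!}\,J_{k-2}.
$$
The last equality follows by induction from $J_0=1$ and $(2n+1)J_n=1+nJ_{n-1}$. This recurrence is obtained by integrating the derivative of $t\big(\frac{1+t^2}2\big)^n$ over $[0,1]$.

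This proves the first claim. The second follows from Lemma 4, because $\frac12C_k=\big(\binom k2J_{k-2}\big)^{-1/2}$. ∎
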